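\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\met}{\mathsf{d}}
\newcommand{\eval}{\mathsf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrS}{\mathscr{S}}
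\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\Pac}{\mathscr{P}^{\mathrm{ac}}(M,\meas)}
\newcommand{\Pcac}{\mathscr{P}_{\mathrm{c}}^{\mathrm{ac}}(M,\meas)}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\bbe}{{\boldsymbol{\beta}}}
\newcommand{\TCD}{\mathrm{TCD}}
\newcommand{\wTCD}{\mathrm{wTCD}}
\newcommand{\TGeo}{\mathrm{TGeo}^\tau(M)}
\newcommand{\Opt}{\mathrm{OptTGeo}_{\ell_p}^\tau}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Equivalence of timelike curvature-dimension conditions]{Reduced and entropic timelike curvature-dimension conditions. A short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun proved that on timelike $p$-essentially nonbranching Lorentzian spaces, the conditions $\TCD_p^*(K,N)$ and $\TCD_p^e(K,N)$, their weak forms, and a pathwise density inequality are all equivalent. We give a short, self-contained proof of this theorem in its full generality.

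The argument takes place in the total variation norm. Nonbranching makes evaluation at interior times an isometry for this norm, and curvature supplies geodesics that are continuous in it at the initial time. These two facts replace the measure-contraction property, good geodesics, optimal maps, and compactness of geodesic plans.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In all that follows, $(M,\met)$ is a proper metric space carrying a fully supported Radon measure $\meas$. The parameters $p\in(0,1)$, $K\in\R$, and $N\in[1,\infty)$ are fixed.

\subsection*{Background}
By the work of McCann \cite{mccann} and Mondino--Suhr \cite{ms}, timelike Ricci bounds on a smooth spacetime can be read off from the Boltzmann entropy along optimal transports. Cavalletti and Mondino \cite{cm} turned this into the entropic condition $\TCD_p^e(K,N)$ for the nonsmooth spaces of Kunzinger and S\"amann \cite{ks}. Braun \cite{braun} used the R\'enyi entropy instead, as Bacher and Sturm \cite{bs} do for metric measure spaces, and arrived at the reduced condition $\TCD_p^*(K,N)$. Each condition also has a weak form, which is the one inherited by limit spaces.

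The central theorem of \cite{braun} identifies all four notions when optimal transports do not branch \cite[Thm.~1.5, Thm.~3.35]{braun}. Its metric model is due to Erbar, Kuwada, and Sturm \cite{eks}. Combined with \cite{mccann}, it also yields the description of smooth timelike Ricci bounds by the R\'enyi entropy, see \cite[Thm.~1.2, App.~A]{braun}.

Most of the work behind this theorem goes into uniqueness of optimal geodesic plans. In \cite{braun}, one derives a timelike measure-contraction property and constructs geodesics with bounded densities by the variational method of \cite{good}. Following \cite{cm17,cm}, one then obtains optimal maps for finitely supported targets, and reaches general targets by approximation and measurable selection. Several of these steps need a compactness theory for geodesic plans. Finally, the two entropies are localized separately. Braun and McCann \cite{bm} extend the uniqueness theorems, the good geodesics, and the pathwise inequality to variable curvature bounds. Farooqui's recent characterization by a strong Brunn--Minkowski inequality \cite{farooqui} also passes through measure contraction.

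\subsection*{Objective}
We prove the equivalence without any of these intermediate results. Beyond the basic properties of the space listed in Section \ref{Sub:spaces}, we only quote textbook facts: disintegration and gluing of measures, Kantorovich duality for a continuous cost on a compact set, lower semicontinuity of the entropy, and Pinsker's inequality.

\subsection*{Setting}
As in \cite[Ass.~3.1]{braun}, $\scrX=(M,\met,\meas,\ll,\leq,\tau)$ is a measured Lorentzian geodesic space which is causally closed, globally hyperbolic, and regular. A \emph{plan} is a finite Borel measure $\bpi$ on the set $\TGeo$ of timelike geodesics parametrized proportionally to proper time. Its \emph{slices} are the measures $\bpi_t:=(\eval_t)_\sharp\bpi$, where $\eval_t(\gamma):=\gamma_t$. We abbreviate $|\gamma|:=\tau(\gamma_0,\gamma_1)$. The total variation norm $\|\cdot\|$ is normalized so that probability measures have norm one. The remaining notions are recalled in Sections \ref{Ch:prel} and \ref{Sub:def}.

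\subsection*{Contributions}
Here is the statement we prove.

\begin{theorem}[Braun]\label{Th:main}
If $\scrX$ is timelike $p$-essentially nonbranching, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\scrX$ satisfies $\TCD_p^*(K,N)$.
\item $\scrX$ satisfies $\wTCD_p^*(K,N)$.
\item $\scrX$ satisfies $\TCD_p^e(K,N)$.
\item $\scrX$ satisfies $\wTCD_p^e(K,N)$.
\item Each timelike $p$-dualizable pair $(\mu_0,\mu_1)\in\Pac^2$ admits a plan $\bpi\in\Opt(\mu_0,\mu_1)$ with absolutely continuous slices $\bpi_t=\rho_t\,\meas$ such that, for all $t\in[0,1]$ and $N'\geq N$,
\begin{equation}\label{Eq:path}
\rho_t(\gamma_t)^{-1/N'}\geq\sigma_{K,N'}^{(1-t)}(|\gamma|)\,\rho_0(\gamma_0)^{-1/N'}+\sigma_{K,N'}^{(t)}(|\gamma|)\,\rho_1(\gamma_1)^{-1/N'}
\end{equation}
for $\bpi$-a.e.~$\gamma$.
\end{enumerate}
\end{theorem}

The proof rests on three observations.

$\blacktriangleright$ Both weak conditions imply one and the same inequality, with R\'enyi's entropy at the intermediate time and Boltzmann's at the endpoints (Lemma \ref{Le:hybrid}). Curvature enters only through this inequality, so (ii) and (iv) are treated together.

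$\blacktriangleright$ This inequality produces plans with $\|\bpi_t-\bpi_0\|\to0$ as $t\to0$. Unlike an entropy bound, this property passes to countable sums of plans for free. Thus unbounded densities, noncompact supports, and pairs close to the light cone are all handled by one decomposition (Proposition \ref{Pr:exist}).

$\blacktriangleright$ For $0<t<1$, nonbranching gives $\|\bal-\bbe\|=\|\bal_t-\bbe_t\|$ whenever $\bal+\bbe$ is optimal with absolutely continuous endpoints (Lemma \ref{Le:iso}). Letting $t\to0$ reduces the uniqueness we need to one chain of inequalities (Proposition \ref{Pr:unique}). The estimate \eqref{Eq:path} then follows by restricting a plan to a set on which it would fail.

Several ingredients are borrowed. Lemma \ref{Le:iso} is the mixing argument of Rajala and Sturm \cite{rs}. Its Lorentzian version is \cite[Lem.~2.23]{braun}, and \cite{farooqui} observes that the intermediate slice need not be absolutely continuous. The idea of deducing uniqueness from the behavior of the entropy as $t\to0$ is Gigli's \cite{gigli}; see \cite{cm17,kell,mr,rs} for essentially nonbranching metric spaces. Strong convergence of densities along geodesics appears in \cite{splitting}, where uniqueness is already available. The function $\rmG_t$ below and its use for (v)$\,\Rightarrow\,$(iii) come from \cite{eks}, as they do in \cite{braun}. The limit $N'\to\infty$ and localization by restriction go back to Sturm \cite{sturm2}. What we add is the common inequality, and the use of continuity in total variation to \emph{prove} uniqueness.

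\subsection*{Organization}
Section \ref{Ch:prel} contains the definitions and lemmas that involve no curvature. Theorem \ref{Th:main} is proved in Section \ref{Ch:TCD}.

\section{Preliminaries}\label{Ch:prel}

\subsection{Volume distortion coefficients}
For $r\in[0,1]$ and $\kappa<\pi^2$, set
\begin{equation}\label{Eq:euler}
\sigma^{(r)}(\kappa):=\frac{\sin(r\sqrt\kappa)}{\sin\sqrt\kappa}=r\prod_{n=1}^\infty\frac{n^2\pi^2-r^2\kappa}{n^2\pi^2-\kappa}.
\end{equation}
This means $r$ if $\kappa=0$, and a quotient of hyperbolic sines if $\kappa<0$. For $\kappa\geq\pi^2$, set $\sigma^{(r)}(\kappa):=\infty$. The distortion coefficients are $\sigma_{K,N}^{(r)}(\vartheta):=\sigma^{(r)}(K\vartheta^2/N)$, understood as a limit when $\vartheta=\infty$. For $t\in(0,1)$, define functions on $\R^3$ by
\begin{align*}
\rmG_t(x,y,\kappa)&:=\log\big[\sigma^{(1-t)}(\kappa)\,\rme^x+\sigma^{(t)}(\kappa)\,\rme^y\big],\\
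\rmL_t(x,y,\kappa)&:=(1-t)\,x+t\,y+t(1-t)\,\kappa/2.
\end{align*}
Adding a constant to both $x$ and $y$ adds the same constant to $\rmG_t$.

\begin{lemma}\label{Le:G}
The function $\rmG_t\colon\R^3\to(-\infty,\infty]$ is continuous, convex, and nondecreasing in each variable. For $z\in\R^3$ and $N'\geq N$,
\begin{equation}\label{Eq:G}
\rmL_t(z)\leq N'\,\rmG_t(z/N')\leq N\,\rmG_t(z/N).
\end{equation}
\end{lemma}

\begin{proof}
Let $r\in(0,1)$. By \eqref{Eq:euler}, the derivative of $\log\sigma^{(r)}$ on $(-\infty,\pi^2)$ is
\[
\sum_{n=1}^\infty\Big[\frac1{n^2\pi^2-\kappa}-\frac1{n^2\pi^2r^{-2}-\kappa}\Big].
\]
It is positive and increasing, and equals $(1-r^2)/6$ at $\kappa=0$. Also $\sigma^{(r)}(\kappa)\to\infty$ as $\kappa\uparrow\pi^2$. Since sums of log-convex functions are log-convex, the first claim follows. Convexity gives \eqref{Eq:G}, because $\rmG_t(0)=0$ and $\rmL_t$ is the differential of $\rmG_t$ at $0$.
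\end{proof}

\subsection{Nonsmooth Lorentzian spaces}\label{Sub:spaces}
We use the following properties of $\scrX$; for the last two, see \cite[Thm.~3.28]{ks} and \cite[Lem.~1.5]{cm}.
\begin{itemize}
\item The relation $\leq$ is a preorder containing $\ll$, and $x\ll y$ if and only if $\tau(x,y)>0$. If $x\leq y\leq z$, then $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$.
\item The function $\tau$ is finite and continuous.
\item If $C_0,C_1\subset M$ are compact, so is the set $J(C_0,C_1)$ of all $y$ with $x\leq y\leq z$ for some $x\in C_0$ and $z\in C_1$.
\end{itemize}
Let $M_\leq^2$ and $M_\ll^2$ be the two relations, viewed as subsets of $M^2$. The second is open. We fix a countable base $\scrR$ of its topology, consisting of open rectangles whose closures are compact subsets of $M_\ll^2$.

The Borel set $\TGeo\subset\mathrm{C}([0,1];M)$ consists of the $\met$-rectifiable curves with
\begin{equation}\label{Eq:geo}
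\tau(\gamma_r,\gamma_s)=(s-r)\,|\gamma|>0\quad\text{for all }0\leq r<s\leq1.
\end{equation}

\begin{remark}
In \cite{braun}, these curves and the plans on them are introduced by reparametrizing timelike maximizers of constant $\met$-speed. This gives the same objects. Indeed, a curve satisfying \eqref{Eq:geo} is injective, and passing to constant $\met$-speed undoes the reparametrization. This operation is Borel, as $\met$-length is lower semicontinuous.
\end{remark}

\subsection{Optimal transport on Lorentzian spaces}
We write $\scrP(M)$ for the Borel probability measures on $M$, $\Pac$ for the absolutely continuous ones, and $\Pcac$ for those which in addition have compact support.

\subsubsection{Optimality}
It is convenient to allow arbitrary finite masses. For a finite measure $\lambda$ on $M^2$, let $\cost\lambda:=\int\tau^p\dd\lambda$. A \emph{competitor} for $\lambda$ is a measure concentrated on $M_\leq^2$ with the same two marginals. We call $\lambda$ \emph{optimal} if it is concentrated on $M_\ll^2$, its cost is finite, and no competitor has larger cost. A plan $\bpi$ is \emph{optimal} if $(\eval_0,\eval_1)_\sharp\bpi$ is. For $\mu_0,\mu_1\in\scrP(M)$, the set $\Opt(\mu_0,\mu_1)$ consists of the optimal plans with $\bpi_0=\mu_0$ and $\bpi_1=\mu_1$.

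\begin{lemma}\label{Le:opt}
Optimality has the following permanence properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textbf{Restriction.}} If $\lambda$ is optimal and $0\leq\lambda'\leq c\,\lambda$ for a constant $c>0$, then $\lambda'$ is optimal.
\item \textnormal{\textbf{Replacement.}} Suppose a countable sum $\sum_j\lambda^j$ is optimal, and each $\tilde\lambda^j$ is optimal with the same marginals as $\lambda^j$. Then $\sum_j\tilde\lambda^j$ is optimal. In particular, the sum of two optimal measures with equal marginals is optimal.
\item \textnormal{\textbf{Halving.}} If $\bpi$ is an optimal plan, then $(\eval_0,\eval_{1/2})_\sharp\bpi$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), scale to $c=1$. If $\lambda''$ is a competitor for $\lambda'$, then $\lambda-\lambda'+\lambda''$ is one for $\lambda$, so $\cost\lambda''\leq\cost\lambda'$. In (ii), each $\lambda^j$ is optimal by (i). Hence the two sums have the same marginals and the same cost.

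For (iii), let $\lambda$ be a competitor. Gluing gives a measure on pairs $(x,\gamma)$ under which $\gamma$ has law $\bpi$ and $(x,\gamma_{1/2})$ has law $\lambda$. The law of $(x,\gamma_1)$ is a competitor for $(\eval_0,\eval_1)_\sharp\bpi$, and by concavity,
\[
\tau(x,\gamma_1)^p\geq\big[\tau(x,\gamma_{1/2})+\tfrac12|\gamma|\big]^p\geq\tfrac12\big[2\,\tau(x,\gamma_{1/2})\big]^p+\tfrac12|\gamma|^p.
\]
Integration yields $\cost\lambda\leq2^{-p}\int|\gamma|^p\dd\bpi$, which is the cost of $(\eval_0,\eval_{1/2})_\sharp\bpi$.
\end{proof}

\subsubsection{Timelike $p$-dualizability}
Following \cite{cm}, a pair $(\mu_0,\mu_1)\in\scrP(M)^2$ is \emph{timelike $p$-dualizable} if it has an optimal coupling in the above sense, and there are Borel functions $u,v\colon M\to\R$ with $u\oplus v\in L^1(\mu_0\otimes\mu_1)$ and $\tau^p\leq u\oplus v$ on $M_\leq^2\cap(\supp\mu_0\times\supp\mu_1)$. (This bound by itself forces every causal coupling to have finite cost.) The pair is \emph{strongly} timelike $p$-dualizable if, moreover, there is a cyclically monotone Borel set $\Gamma\subset M_\ll^2\cap(\supp\mu_0\times\supp\mu_1)$ such that a causal coupling has maximal cost precisely when it is concentrated on $\Gamma$.

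\begin{definition}
A pair $(\mu_0,\mu_1)\in\Pcac^2$ is \emph{elementary} if both densities are bounded and $\supp\mu_0\times\supp\mu_1\subset M_\ll^2$.
\end{definition}

Elementary pairs are strongly timelike $p$-dualizable \cite[Cor.~2.29]{cm}. Indeed, all their couplings are chronological, and Kantorovich duality \cite[Thm.~5.10]{villani} applies to the continuous cost $\tau^p$ on the compact product of the supports. One takes $\Gamma=\{\tau^p=u\oplus v\}$ for optimal potentials $u$ and $v$.

\subsubsection{R\'enyi and Boltzmann entropy}
For $\mu\in\scrP(M)$ with Lebesgue decomposition $\rho\,\meas+\mu_\perp$, put
\[
\scrS_N(\mu):=-\int_{\{\rho>0\}}\rho^{1-1/N}\dd\meas,\qquad\Ent(\mu):=\int\rho\log\rho\dd\meas.
\]
The second formula applies if $\mu_\perp=0$ and $(\rho\log\rho)^+$ is integrable; otherwise $\Ent(\mu):=\infty$. Let $\scrU_N:=\rme^{-\Ent/N}$. When $\Ent(\mu)$ is finite, Jensen's inequality gives
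\begin{equation}\label{Eq:jensen}
-\scrS_{N'}(\mu)\geq\scrU_{N'}(\mu)\quad\text{for every }N'\geq1.
\end{equation}

On the probability measures supported in a fixed compact set, $\Ent$ is bounded below and weakly lower semicontinuous \cite[Lem.~4.1]{sturm1}. If $\mu$ and $\nu$ are two such measures of finite entropy and $\omega:=(\mu+\nu)/2$, then
\begin{equation}\label{Eq:pinsker}
\Ent(\mu)+\Ent(\nu)-2\Ent(\omega)=H(\mu\,|\,\omega)+H(\nu\,|\,\omega)\geq\tfrac14\|\mu-\nu\|^2.
\end{equation}
Here $H$ is the relative entropy, and we used Pinsker's inequality $H(\mu\,|\,\omega)\geq\frac12\|\mu-\omega\|^2$, see \cite[Ch.~22]{villani}.

\subsection{Timelike essential nonbranching}

\begin{definition}
A subset of $\TGeo$ is \emph{timelike nonbranching} if any two of its elements that agree on $[0,t]$ or on $[t,1]$, for some $t\in(0,1)$, are equal. The space $\scrX$ is \emph{timelike $p$-essentially nonbranching} if, for all $\mu_0,\mu_1\in\Pcac$, each plan in $\Opt(\mu_0,\mu_1)$ is concentrated on such a set.
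\end{definition}

\begin{lemma}\label{Le:iso}
Let $\scrX$ be timelike $p$-essentially nonbranching, and let $t\in(0,1)$. Let $\bal$ and $\bbe$ be plans whose sum is optimal and has absolutely continuous slices at times $0$ and $1$. If $\bal\perp\bbe$, then $\bal_t\perp\bbe_t$. In general,
\begin{equation}\label{Eq:iso}
\|\bal-\bbe\|=\|\bal_t-\bbe_t\|.
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from the first claim, applied to $(\bal-\bbe)^+\leq\bal$ and $(\bal-\bbe)^-\leq\bbe$. So suppose that $\bal\perp\bbe$, but $\nu:=\bal_t\wedge\bbe_t\neq0$.

Disintegrate both plans with respect to $\eval_t$ and set $Q:=\int\bal^x\otimes\bbe^x\dd\nu(x)$. The marginals of $Q$ are bounded by $\bal$ and $\bbe$, respectively. Hence $Q$-a.e.~pair $(\gamma,\gamma')$ satisfies $\gamma_t=\gamma'_t$ and $\gamma\neq\gamma'$. We replace $Q$ by its restriction to a compact set of positive measure.

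Let $\eta$ follow $\gamma$ on $[0,t]$ and $\gamma'$ on $[t,1]$, and define $\eta'$ with the roles exchanged. The reverse triangle inequality and concavity give
\begin{equation}\label{Eq:swap}
\begin{split}
|\eta|^p+|\eta'|^p&\geq\big[t|\gamma|+(1-t)|\gamma'|\big]^p+\big[t|\gamma'|+(1-t)|\gamma|\big]^p\\
&\geq|\gamma|^p+|\gamma'|^p.
\end{split}
\end{equation}
Let $\bpi$ be the sum of the laws of $\gamma$ and $\gamma'$ under $Q$, and $\bpi'$ the sum of those of $\eta$ and $\eta'$. These measures have the same slices at times $0$ and $1$, and $\bpi\leq\bal+\bbe$ is optimal. Thus equality holds $Q$-a.e.~in \eqref{Eq:swap}, and strict concavity yields $|\gamma|=|\gamma'|=|\eta|=|\eta'|$. The reverse triangle inequality now shows $\tau(\eta_r,\eta_s)\geq(s-r)|\eta|$ for all $r\leq s$. None of these inequalities is strict, since
\[
|\eta|\geq\tau(\eta_0,\eta_r)+\tau(\eta_r,\eta_s)+\tau(\eta_s,\eta_1).
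\]
Hence the rectifiable curve $\eta$ belongs to $\TGeo$, and so does $\eta'$.

Therefore $\bpi'$ is an optimal plan, and so is $\bpi+\bpi'$ by Lemma \ref{Le:opt}(ii). The endpoint slices of this sum are absolutely continuous and compactly supported, so it is concentrated on a timelike nonbranching set. For $Q$-a.e.~pair, this set contains $\gamma$, $\eta$, and $\gamma'$. This forces $\gamma=\eta=\gamma'$, a contradiction.
\end{proof}

\section{Timelike curvature-dimension conditions}\label{Ch:TCD}

\subsection{Definition and a common consequence}\label{Sub:def}

\begin{definition}[\cite{braun,cm}]
Given $\mu_0=\rho_0\,\meas$ and $\mu_1=\rho_1\,\meas$ in $\Pac$, a plan $\bpi\in\Opt(\mu_0,\mu_1)$, and an optimal coupling $\lambda$ of $\mu_0$ and $\mu_1$, not necessarily induced by $\bpi$, consider the inequalities
\begin{align}
-\scrS_{N'}(\bpi_t)&\geq\int\Big[\frac{\sigma_{K,N'}^{(1-t)}(\tau(x,y))}{\rho_0(x)^{1/N'}}+\frac{\sigma_{K,N'}^{(t)}(\tau(x,y))}{\rho_1(y)^{1/N'}}\Big]\dd\lambda(x,y),\label{Eq:red}\\
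\scrU_N(\bpi_t)&\geq\sigma_{K,N}^{(1-t)}\big(\|\tau\|_{L^2(\lambda)}\big)\,\scrU_N(\mu_0)+\sigma_{K,N}^{(t)}\big(\|\tau\|_{L^2(\lambda)}\big)\,\scrU_N(\mu_1).\label{Eq:ent}
\end{align}
\begin{enumerate}[label=\textnormal{\alph*.}]
\item $\TCD_p^*(K,N)$ means that each timelike $p$-dualizable pair in $\Pcac^2$ admits $\bpi$ and $\lambda$ satisfying \eqref{Eq:red} for all $t\in[0,1]$ and $N'\geq N$.
\item $\TCD_p^e(K,N)$ means that each timelike $p$-dualizable pair with finite entropies admits $\bpi$ and $\lambda$ satisfying \eqref{Eq:ent} for all $t\in[0,1]$.
\item $\wTCD_p^*(K,N)$ and $\wTCD_p^e(K,N)$ make the respective demand only of those pairs which are also compactly supported and strongly timelike $p$-dualizable.
\end{enumerate}
\end{definition}

\begin{assumption}\label{Ass}
Up to and including Proposition \ref{Pr:path}, $\scrX$ is timelike $p$-essentially nonbranching and satisfies $\wTCD_p^*(K,N)$ or $\wTCD_p^e(K,N)$.
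\end{assumption}

\begin{lemma}\label{Le:hybrid}
Let $(\mu_0,\mu_1)$ be elementary, let $k$ be the minimum of $K\tau^2$ on $\supp\mu_0\times\supp\mu_1$, and set $z:=(-\Ent(\mu_0),-\Ent(\mu_1),k)\in\R^3$. Then there is $\bpi\in\Opt(\mu_0,\mu_1)$ such that for all $t\in(0,1)$ and $N'\geq N$,
\begin{equation}\label{Eq:hybrid}
-\scrS_{N'}(\bpi_t)\geq\exp\rmG_t(z/N').
\end{equation}
\end{lemma}

\begin{proof}
In the reduced case, bound the coefficients in \eqref{Eq:red} below by $\sigma^{(1-t)}(k/N')$ and $\sigma^{(t)}(k/N')$, and apply \eqref{Eq:jensen} to $\mu_0$ and $\mu_1$.

In the entropic case, \eqref{Eq:ent} and Lemma \ref{Le:G} give
\[
-\Ent(\bpi_t)\geq N\,\rmG_t(z/N)\geq N'\,\rmG_t(z/N').
\]
As $\bpi_t$ has compact support, its entropy is thus finite. Apply \eqref{Eq:jensen} to $\bpi_t$.
\end{proof}

\subsection{Tame plans}

\begin{definition}
A plan $\bpi$ is \emph{tame} if all its slices are absolutely continuous and $\|\bpi_t-\bpi_0\|\to0$ as $t\to0$.
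\end{definition}

\begin{lemma}\label{Le:tame}
The plan from Lemma \ref{Le:hybrid} is tame.
\end{lemma}

\begin{proof}
All slices are supported in the compact set $J(\supp\mu_0,\supp\mu_1)$, which has finite measure. For $t\in(0,1)$, write $\bpi_t=\rho\,\meas+\mu_\perp$. By \eqref{Eq:hybrid}, the bound $\rme^x\geq1+x$, and \eqref{Eq:G},
\[
N'\mu_\perp[M]+\int_{\{\rho>0\}}N'\big(1-\rho^{-1/N'}\big)\,\rho\dd\meas=N'\big[1+\scrS_{N'}(\bpi_t)\big]\leq-\rmL_t(z).
\]
The integrand is at least $\rho-1$, and it increases to $\rho\log\rho$ as $N'\to\infty$. Hence $\mu_\perp=0$ and $\Ent(\bpi_t)\leq-\rmL_t(z)$. In particular, $\limsup_{t\to0}\Ent(\bpi_t)\leq\Ent(\mu_0)$.

Since $\bpi$ lives on continuous curves, $\omega_t:=(\bpi_t+\mu_0)/2$ tends weakly to $\mu_0$ as $t\to0$. By \eqref{Eq:pinsker} and lower semicontinuity,
\[
\limsup_{t\to0}\tfrac14\|\bpi_t-\mu_0\|^2\leq2\Ent(\mu_0)-2\liminf_{t\to0}\Ent(\omega_t)\leq0.\qedhere
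\]
\end{proof}

\begin{proposition}\label{Pr:exist}
If $\lambda$ is optimal with absolutely continuous marginals $\mu_0$ and $\mu_1$, there is a tame optimal plan $\bpi$ with $\bpi_0=\mu_0$ and $\bpi_1=\mu_1$.
\end{proposition}

\begin{proof}
Let $\rho_0$ and $\rho_1$ be finite Borel densities of the marginals. The countably many sets
\[
\{(x,y)\in R:\rho_0(x)\leq n,\ \rho_1(y)\leq n\},\qquad R\in\scrR,\ n\in\N,
\]
cover $M_\ll^2$. Make them disjoint and discard those of $\lambda$-measure zero. This gives $\lambda=\sum_ja_j\,\lambda^j$, where $a_j>0$, $\sum_ja_j<\infty$, and each $\lambda^j$ is a probability measure whose marginals form an elementary pair. Let $\bpi^j$ be the plan that Lemma \ref{Le:hybrid} provides for this pair. Then $\bpi:=\sum_ja_j\,\bpi^j$ has the required endpoint slices, and it is optimal by Lemma \ref{Le:opt}(ii). By Lemma \ref{Le:tame}, its slices are absolutely continuous, and dominated convergence gives
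\[
\|\bpi_t-\bpi_0\|\leq\sum_ja_j\,\|\bpi_t^j-\bpi_0^j\|\longrightarrow0\quad\text{as }t\to0.\qedhere
\]
\end{proof}

\subsection{Uniqueness of absolutely continuous $\ell_p$-geodesics}

\begin{proposition}\label{Pr:unique}
For any $\mu_0,\mu_1\in\scrP(M)$, at most one plan in $\Opt(\mu_0,\mu_1)$ has absolutely continuous slices at all times.
\end{proposition}

\begin{proof}
Let $\bal$ and $\bbe$ be two such plans. By Lemma \ref{Le:opt}, their sum is optimal, and so are $(\eval_0,\eval_{1/2})_\sharp(\bal+\bbe)$ and its two summands. Proposition \ref{Pr:exist} yields tame optimal plans $\bal'$ from $\mu_0$ to $\bal_{1/2}$ and $\bbe'$ from $\mu_0$ to $\bbe_{1/2}$. Their sum is optimal by Lemma \ref{Le:opt}(ii). Push-forwards do not increase the total variation norm, so two applications of \eqref{Eq:iso} give, for every $t\in(0,1)$,
\[
\|\bal-\bbe\|=\|\bal_{1/2}-\bbe_{1/2}\|=\|\bal_1'-\bbe_1'\|\leq\|\bal'-\bbe'\|=\|\bal_t'-\bbe_t'\|.
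\]
As $t\to0$, both $\bal_t'$ and $\bbe_t'$ converge to $\mu_0$ in norm. Hence $\bal=\bbe$.
\end{proof}

\begin{remark}
This is weaker than \cite[Thm.~4.16, Thm.~4.17]{braun}, which allow singular targets and singular slices. We do not reprove those results; Theorem \ref{Th:main} does not need them.
\end{remark}

\subsection{Equivalence of the reduced and entropic conditions}
For a plan with absolutely continuous slices $\bpi_t=\rho_t\,\meas$, we choose finite Borel densities. For each $t$, we have $\rho_t(\gamma_t)>0$ for $\bpi$-a.e.~$\gamma$. Put
\[
Z(\gamma):=\big(-\log\rho_0(\gamma_0),\,-\log\rho_1(\gamma_1),\,K|\gamma|^2\big).
\]
For $t\in(0,1)$ and $N'=N$, the inequality \eqref{Eq:path} then reads
\begin{equation}\label{Eq:log}
-\log\rho_t(\gamma_t)\geq N\,\rmG_t(Z(\gamma)/N).
\end{equation}
Inequalities between vectors will be understood componentwise.

\begin{proposition}\label{Pr:path}
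Let $\bpi\in\Opt(\mu_0,\mu_1)$ have absolutely continuous slices at all times, and let $t\in(0,1)$. Then \eqref{Eq:log} holds for $\bpi$-a.e.~$\gamma$.
\end{proposition}

\begin{proof}
Suppose \eqref{Eq:log} fails on a set of positive measure.

\textbf{Step 1.} \textit{Restriction.} Let $\gamma$ violate \eqref{Eq:log}. By continuity of $\rmG_t$ and $\tau$, there are $q=(q_0,q_1,q_2)\in\Q^3$, $b\in\Q$, and $R\in\scrR$ with
\begin{equation}\label{Eq:bad}
b<N\,\rmG_t(q/N)\qquad\text{and}\qquad K\tau^2\geq q_2\ \text{ on }\bar R,
\end{equation}
such that $\gamma$ belongs to
\[
A:=\{\eta\in\TGeo:(\eta_0,\eta_1)\in R,\ Z(\eta)\geq q,\ -\log\rho_t(\eta_t)\leq b\}.
\]
There are only countably many triples $(q,b,R)$, so we can fix one satisfying \eqref{Eq:bad} with $a:=\bpi[A]>0$. The plan $\bal:=a^{-1}\,\bpi|_A$ is optimal and has absolutely continuous slices.

\textbf{Step 2.} \textit{Lower bound.} For $i\in\{0,1\}$, the density of $\bal_i$ is at most $\rme^{-q_i}/a$. Thus $(\bal_0,\bal_1)$ is elementary, and its vector $z$ from Lemma \ref{Le:hybrid} satisfies
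\[
z\geq(q_0+\log a,\,q_1+\log a,\,q_2).
\]
The plan given by that lemma equals $\bal$, by Lemma \ref{Le:tame} and Proposition \ref{Pr:unique}. Hence
\[
-\scrS_N(\bal_t)\geq\exp\rmG_t(z/N)\geq a^{1/N}\exp\rmG_t(q/N).
\]

\textbf{Step 3.} \textit{Upper bound.} By Lemma \ref{Le:iso}, the slices of $\bpi|_A$ and $\bpi-\bpi|_A$ at time $t$ are mutually singular. So at $\bal_t$-a.e.~point, the density of $\bal_t$ equals $\rho_t/a\geq\rme^{-b}/a$. Therefore
\[
-\scrS_N(\bal_t)=\int(\rho_t/a)^{-1/N}\dd\bal_t\leq a^{1/N}\,\rme^{b/N}.
\]
The two bounds contradict \eqref{Eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By definition, (i) implies (ii), and (iii) implies (iv).

\textbf{Step 1.} \textit{Each of \textnormal{(ii)} and \textnormal{(iv)} implies \textnormal{(v)}.} In both cases Assumption \ref{Ass} holds. A timelike $p$-dualizable pair in $\Pac^2$ has an optimal coupling, so Proposition \ref{Pr:exist} gives a tame plan $\bpi\in\Opt(\mu_0,\mu_1)$. For $t\in(0,1)$, Proposition \ref{Pr:path} and \eqref{Eq:G} yield \eqref{Eq:path} for all $N'\geq N$, with an exceptional set independent of $N'$. The left-hand side of \eqref{Eq:log} is finite a.e., so
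\begin{equation}\label{Eq:myers}
K|\gamma|^2<N\pi^2\quad\text{for }\bpi\text{-a.e.~}\gamma.
\end{equation}
Consequently, for $t\in\{0,1\}$ the coefficients in \eqref{Eq:path} are $0$ and $1$, and equality holds.

\textbf{Step 2.} \textit{Statement \textnormal{(v)} implies \textnormal{(i)}.} Take $\bpi$ from (v), set $\lambda:=(\eval_0,\eval_1)_\sharp\bpi$, and integrate \eqref{Eq:path} against $\bpi$. The result is \eqref{Eq:red}.

\textbf{Step 3.} \textit{Statement \textnormal{(v)} implies \textnormal{(iii)}.} Let $(\mu_0,\mu_1)$ be timelike $p$-dualizable with finite entropies, and choose $\bpi$ and $\lambda$ as in Step 2. Then \eqref{Eq:log} holds, and hence so does \eqref{Eq:myers}. In particular, \eqref{Eq:ent} is an equality for $t\in\{0,1\}$.

Let $t\in(0,1)$. If $K<0$ and $\|\tau\|_{L^2(\lambda)}=\infty$, the right-hand side of \eqref{Eq:ent} vanishes. In all other cases $Z$ is $\bpi$-integrable; for $K>0$ this uses \eqref{Eq:myers}. By \eqref{Eq:log} and \eqref{Eq:G}, we have $\log\rho_t(\gamma_t)\leq-\rmL_t(Z(\gamma))$ a.e., so $(\rho_t\log\rho_t)^+$ is $\meas$-integrable. Integrating \eqref{Eq:log} and applying Jensen's inequality to $\rmG_t$, we obtain
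\[
-\frac{\Ent(\bpi_t)}N\geq\rmG_t\Big(-\frac{\Ent(\mu_0)}N,\,-\frac{\Ent(\mu_1)}N,\,\frac KN\,\|\tau\|_{L^2(\lambda)}^2\Big).
\]
Exponentiation gives \eqref{Eq:ent}.
\end{proof}

\end{document}
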